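\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\sEnd}{{\mathcal End}}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\blambda}{\boldsymbol\lambda}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
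\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Unfolding by a Laurent decomposition]
{Unfolding of the generalized isomonodromic deformation by a Laurent decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 34M56, 34M35, 34M40}

\begin{abstract}
Inaba proved that the generalized isomonodromic deformation of unramified irregular singular connections extends locally to an unfolded moduli space, whose general fiber parametrizes regular singular connections. The extension is assembled from integrable connections on $\PP^1$, called blocks of local horizontal lifts. We give a short proof of this theorem. The blocks come from a single identity on an annulus, by separating its Laurent series into two parts and applying Liouville's theorem. The construction is explicit, and it does not need the hypothesis that the local connections have only scalar endomorphisms.
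\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a short proof of the main theorem of \cite{Inaba}, which concerns the behavior of isomonodromic deformations when an irregular singular point splits into regular singular points.

The generalized isomonodromic deformation of unramified irregular singular connections on $\PP^1$ is due to Jimbo, Miwa and Ueno \cite{JMU}. For curves of any genus, Inaba and Saito \cite{IS} formulated it as a splitting of the tangent map from a moduli space of connections to the space of curves and exponents. The analytic classification of unfolded linear systems was carried out by Hurtubise, Lambert and Rousseau \cite{HLR}, \cite{HR}. Among later works, Hiroe \cite{Hiroe} unfolds moduli spaces of $G$-connections on $\PP^1$, and Klime\v{s} \cite{Klimes} studies confluent families of isomonodromic deformations in rank two.

In \cite{Inaba}, the polar divisor has components $\cD^{(1)},\dots,\cD^{(n)}$ with local equations $z^{m_i}-\epsilon^{m_i}=0$, where $\epsilon$ runs over a disk $\Delta$. There is a relative moduli space
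\[
 \pi\colon M=M^{\balpha}_{\cC,\cD}(\tilde{\bnu},\bmu)\longrightarrow\cT=\cT_{\bmu,\blambda}
\]
of stable connections of rank $r$, over a space $\cT$ of curves, exponents and values of $\epsilon$. The fiber $M_{\epsilon=0}$ carries the generalized isomonodromic splitting $\Psi_0$. These objects are recalled in subsections \ref{sub:setting} and \ref{sub:irregular}. We prove the following.

\begin{theorem}\label{thm:main}
Let $x$ be a point of $M_{\epsilon=0}$. Assume that, for each $i$, the monodromy of the corresponding connection along a small loop around $\cD^{(i)}$ has $r$ distinct eigenvalues. Then $x$ has an analytic open neighborhood $M^\circ\subset M$, with image $\cT^\circ\subset\cT$, for which the following hold.
\begin{itemize}
\item[(1)] There exist blocks of local horizontal lifts
$\big(\nabla^{flat}_{\PP^1\times M^\circ[h],v^{(i)}_{l,j}}\big)$
in the sense of Definition \ref{def:block}.
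\item[(2)] Any such system of blocks determines a holomorphic homomorphism
\[
 \Psi\colon\pi^*T^{hol}_{\cT^\circ/\Delta}\longrightarrow T^{hol}_{M^\circ/\Delta}
\]
with $d\pi\circ\Psi=\mathrm{id}$. The vector field $\Psi(v)$ classifies the unique horizontal lift of the universal family with respect to $v$ and the blocks.
\item[(3)] The restriction of $\Psi$ to $M^\circ\cap M_{\epsilon=0}$ is $\Psi_0^{hol}$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 0.1]{Inaba}. That theorem is stated for a general point satisfying \cite[Assumption 5.7]{Inaba}, which consists of our hypothesis and a second one: on a disk around each $\cD^{(i)}$, every horizontal endomorphism must be scalar. An arbitrary extension of $\Psi_0$ could be obtained just by extending holomorphic sections. The substance of the theorem is that $\Psi$ comes from blocks, and we keep the blocks of \cite{Inaba} with all their normalizations (Remark \ref{rem:compare}).

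The idea is as follows. Put $p=z^m-\epsilon^m$ and write the local connection as $d+A\,dz/p$ with a polynomial matrix $A$. To make a block, one has to realize a prescribed variation of the exponents by a polynomial variation $X$ of $A$ which leaves the residue at $\infty$ fixed. Moreover $X$ has to agree with the Jimbo--Miwa--Ueno variation modulo $\epsilon^m$. The prescribed variation has the form $z^jF$, where $F$ is a holomorphic matrix commuting with $A$ and having constant eigenvalues. Hence $F'=[A,K]$ for a holomorphic matrix $K$. With $f=\int_\infty^z z^j\,dz/p$, the product rule gives
\[
 p\,(fF)'+[A,\,fF-pfK]=z^jF
\]
on an annulus. We split $fF$ and $fF-pfK$ into their negative and nonnegative Laurent parts and move the nonnegative parts to the right. By Liouville's theorem both sides are then one polynomial, and this is $X$. The left side shows that the residue at $\infty$ is fixed, and the right side shows that the exponents vary correctly. Modulo $\epsilon^m$ the term $pfK$ has no negative part, and the formula becomes that of Jimbo, Miwa and Ueno.

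This one step replaces the following steps of \cite[\S4.2]{Inaba}: a residue computation for traces; a surjectivity lemma for sums of adjoint maps, where the second hypothesis is used; a second extension to $\PP^1$ over the non-reduced locus $\epsilon^m=0$; the lifting in $\epsilon$ of the resulting adjusting data; and the correction of a fundamental solution by a polynomial in the monodromy.

The remaining ideas have earlier sources. The plan of extending to $\PP^1$ and then gluing is Inaba's, and the gluing follows \cite{IS}, \cite{Inaba}; see also \cite{Inaba2}. Proposition \ref{prop:birkhoff} is Birkhoff's normal form \cite{Birkhoff} with parameters, for which compare \cite{Kostov}, \cite[Theorem 6.3]{HR} and \cite[Proposition 4.3]{Inaba}. The use of polar parts and Liouville's theorem to produce deformation equations is classical \cite{JMU}. What we add is the correction term $pfK$, which makes this method work for $\epsilon\ne0$. We take the moduli space and the definition of $\Psi_0$ as the setting of the theorem. Apart from these we use only standard facts of complex geometry, and no lemma of \cite{Inaba} enters the argument. Numbered references to \cite{Inaba} are to the arXiv version.

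The paper is organized as follows. Section \ref{sec:moduli} fixes the setting. Section \ref{sec:local} constructs the blocks. In section \ref{sec:global} we glue them and prove Theorem \ref{thm:main}.

\section{The unfolded moduli space of connections}\label{sec:moduli}

\subsection{Setting}\label{sub:setting}

We recall the data of \cite[\S5.1]{Inaba}. Let $\cB$ be a smooth variety with a smooth function $\epsilon$, and let $\cC\to\cB$ be a smooth projective family of connected curves. It carries disjoint divisors $\cD^{(1)},\dots,\cD^{(n)}$ of relative degrees $m_i\ge1$, with sum $\cD$. Near $\cD^{(i)}$ there is a relative coordinate $z^{(i)}$ in which $\cD^{(i)}$ is defined by
\[
 p^{(i)}=(z^{(i)})^{m_i}-\epsilon^{m_i}.
\]
Over a small analytic neighborhood $\cB'$ of a point with $\epsilon=0$, these coordinates identify disjoint open sets $U_i\supset\cD^{(i)}$ with $\Delta_{\rho_0}\times\cB'$, where $\Delta_\rho=\{|z|<\rho\}$. No other property of the family chosen in \cite{Inaba} is needed. When only one $\cD^{(i)}$ is under discussion, we omit the index $i$.

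For each $i$, fix distinct numbers $\mu_1,\dots,\mu_r\in\CC$, and numbers $\lambda_1,\dots,\lambda_r\in\CC$ with $\lambda_k-\lambda_{k'}\notin\ZZ$ for $k\ne k'$. We assume $\sum_{i,k}\lambda^{(i)}_k\in\ZZ$. A point of $\cT$ is a point of $\cB$ together with, for each $i$, a polynomial
\[
 \nu(T)=\sum_{l=0}^{r-1}\sum_{j=0}^{m-1}c_{l,j}\,z^jT^l
\]
such that
\begin{itemize}
\item[(a)] $\sum_l c_{l,m-1}\mu_k^l=\lambda_k$ for all $k$,
\item[(b)] $\nu(\mu_1),\dots,\nu(\mu_r)$ are distinct at every point of $\cD^{(i)}$.
\end{itemize}
Condition (a) says that $\nu(\mu_k)\,dz/p$ has total residue $\lambda_k$. It makes the $c_{l,m-1}$ constant on $\cT$.

A \emph{$(\bnu,\bmu)$-connection}, or a family of them, is a triple $(E,\nabla,\{N^{(i)}\})$ of the following kind. The bundle $E$ has rank $r$ and degree $-\sum_{i,k}\lambda^{(i)}_k$, and $\nabla$ is a relative connection on $E$ with poles along $\cD$. Each $N=N^{(i)}$ is an endomorphism of $E|_{\cD^{(i)}}$ which is locally conjugate to $\Diag(\mu_k)$ and satisfies
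\[
 \nabla|_{\cD^{(i)}}=\nu(N)\,dz/p .
\]
We call an endomorphism of $E|_{\cD^{(i)}}$ \emph{diagonal} or \emph{off-diagonal} with reference to the eigenlines of $N$. By (b), $\ad\nu(N)$ kills the diagonal endomorphisms and is bijective on the off-diagonal ones. Also by (b), $N$ is a polynomial in $\nu(N)$ whose coefficients depend only on $\nu$ and $\bmu$. So an isomorphism of connections automatically respects $N$.

The eigenlines define a parabolic structure, and $M$ is the moduli scheme of triples which are stable for the weight $\balpha$. It is cut out of the moduli scheme of \cite[Theorem 5.1]{IIS}, and it represents the \'etale sheafification of the moduli functor. Stability is a condition on closed fibers, and it implies that horizontal endomorphisms are scalar.

The analytic space of $M$ classifies holomorphic families in the same way. Indeed, for a projective family over an analytic germ $(Y,y)$, coherent analytic sheaves are equivalent to coherent algebraic sheaves on the family over $\Spec\cO^{hol}_{Y,y}$ (relative GAGA, \cite[Chapter VIII]{Hakim}). Connections are splittings of jet sequences, so they correspond as well.

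\subsection{Smoothness}

The following known fact justifies speaking of tangent bundles. We include the usual reduction to the determinant (compare \cite{IS}).

\begin{proposition}\label{prop:smooth}
The morphism $\pi\colon M\to\cT$ is smooth.
\end{proposition}

\begin{proof}
Let $Z\subset Z'$ be local artinian schemes over $\cT$, where $Z$ is defined by an ideal $I\cong\CC$. Take a stable family over $Z$, with closed fiber $(E,\nabla,N)$ on $(C,D)$. Since $C$ is a curve, its bundle lifts to a bundle $E'$ over $Z'$. Locally the rest of the data lifts too: lift an eigenbasis, and then the connection matrix. Two lifts of $N$ are conjugate by an element of $1+I\otimes\sEnd(E|_D)$. So the local lifts form a torsor under the sheaf $\mathcal F\subset\sEnd(E)\otimes\Omega^1_C(D)$ of forms with off-diagonal polar part.

Let $o\in H^1(\mathcal F)$ be the class of this torsor. Regluing $E'$ by $u\in H^1(\sEnd(E))$ changes $o$ by $\pm\nabla u$, so it suffices to show that $o$ lies in the image of $\nabla\colon H^1(\sEnd(E))\to H^1(\mathcal F)$. The Serre dual of this map is $-\nabla$, acting on the global endomorphisms which are diagonal on $D$. Its kernel is $\CC\cdot\mathrm{id}$ by stability. Hence we only need $\Tr o=0$ in $H^1(\Omega^1_C)$. Viewed in $I\subset\cO_{Z'}=H^1(\Omega^1_{\cC_{Z'}/Z'})$, this trace is the obstruction to a connection on $\det E'$ with polar parts $\sum_k\nu(\mu_k)\,dz/p$. By the residue theorem it equals $\pm(\deg E+\sum_{i,k}\lambda^{(i)}_k)=0$.
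\end{proof}

\section{Explicit local horizontal lifts}\label{sec:local}

From now on we work in the analytic category. Let $x$ be as in Theorem \ref{thm:main}, and let $S\subset M$ be a small polydisk around $x$ with a universal family $(\tilde E,\tilde\nabla,\{N^{(i)}\})$. After finitely many shrinkings, $S$ will be $M^\circ$. In this section $i$ is fixed, and a prime denotes $\partial/\partial z$. We put
\[
 \Gamma=\{(z,y)\in\CC\times S\mid z^m=t\,\epsilon(y)^m\text{ for some }t\in[0,1]\}.
\]
Each fiber of $\Gamma$ is the union of the segments from $0$ to the roots of $p$. We write $S_m$ for the analytic subspace $\{\epsilon^m=0\}$ of $S$.

\subsection{Polynomial form of the local connection}

\begin{proposition}\label{prop:birkhoff}
After shrinking $S$, there is a frame $\theta$ of $\tilde E$ on $\Delta_{\rho_0}\times S$ in which $\tilde\nabla=d+A\,dz/p$, where $A$ is a polynomial in $z$ of degree at most $m-1$. Regarded as a connection on $\cO^{\oplus r}_{\PP^1\times S}$, it has a holomorphic frame near $\{\infty\}\times S$ in which its matrix is $L\,dz/z$. Here $L=\Diag(L_k)$ with $L_k\in\cO(S)$, and $L_k-L_{k'}$ takes no integer value for $k\ne k'$.
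\end{proposition}

\begin{proof}
Shrink $S$ so that $|\epsilon|<\rho_0/2$, and so that the monodromy on the annulus $\rho_0/2<|z|<\rho_0$ has distinct eigenvalues $\exp(-2\pi\sqrt{-1}L_k)$ with $L_k\in\cO(S)$ and a holomorphic eigenbasis. Multiplying the corresponding horizontal sections by $z^{L_k}$, we get a single valued frame $(e_k)$ on the annulus with $\tilde\nabla e_k=L_ke_k\,dz/z$. For $\kappa\in\ZZ^r$, extend $\tilde E$ to a bundle $E(\kappa)$ on $\PP^1\times S$ by declaring $(z^{\kappa_k}e_k)$ to be a frame on $\rho_0/2<|z|\le\infty$. In this frame the connection matrix is $\Diag(L_k+\kappa_k)\,dz/z$.

Consider the fiber over $x$. We have $H^0(E(\kappa)_x)=0$ if all $\kappa_k$ are very negative, while $H^0(E(\kappa)_x)\neq0$ by Riemann--Roch if $\sum\kappa_k$ is large. Choose $\kappa$ with $H^0(E(\kappa)_x)=0$ and $\sum\kappa_k$ maximal, and put $E^+=E(\kappa+(1,\dots,1))$. Raising $\kappa_k$ alone by one produces a nonzero section $\sigma_k$. As a section of $E^+_x$, its value at $\infty$ is a nonzero multiple of the $k$-th frame vector. So $\sigma_1,\dots,\sigma_r$ are linearly independent. No nonzero section of $E^+_x$ vanishes anywhere, because $E^+_x\otimes\cO(-1)\cong E(\kappa)_x$. Hence the $\sigma_k$ form a frame of $E^+_x$.

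Since $H^1(E^+_x)=0$, Grauert's base change theorem extends the $\sigma_k$ to sections of $E^+$, and they form a frame $\theta$ after shrinking $S$. In this frame the connection matrix has poles only along $p=0$ and a logarithmic pole at $\infty$. So it has the stated form. Finally, rename $L_k+\kappa_k+1$ as $L_k$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $X$ be a matrix over $\cO(S)[z]$ of degree at most $m-2$. Then the equation
\begin{equation}\label{eq:ode}
 pB'+[A,B]=X
\end{equation}
has a holomorphic solution $B$ on $(\PP^1\times S)\setminus\Gamma$ which vanishes at $z=\infty$. A solution vanishing at $\infty$ is unique, over $S$ and also over $S_m$.
\end{lemma}

\begin{proof}
The matrix $zX/p$ vanishes at $\infty$. So in the frame at $\infty$ of Proposition \ref{prop:birkhoff}, the equation reads $zB'+[L,B]=\sum_{q\ge1}Z_qz^{-q}$. For $B=\sum_{q\ge1}B_qz^{-q}$ it means $(\ad L-q)B_q=Z_q$. The operators $\ad L-q$ are invertible, with inverses bounded uniformly in $q$ on compact subsets of $S$. This gives uniqueness and convergence near $\infty$. If $(z,y)\notin\Gamma$, then $(tz,y)\notin\Gamma$ for all $t\ge1$. So the solution of the linear equation \eqref{eq:ode} continues along rays from $\infty$ to the whole complement of $\Gamma$.
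\end{proof}

\subsection{Blocks of local horizontal lifts}

We use $\theta$ to regard $N$ as a matrix of functions modulo $p$. Let $0\le l\le r-1$ and $0\le j\le m-2$; there are no such indices if $m=1$. Put $f_0=z^{j+1-m}/(j+1-m)$ and $S[h]=S\times\Spec\CC[h]/(h^2)$.

\begin{definition}\label{def:block}
A \emph{block of local horizontal lifts} of index $(i,l,j)$ is a connection
\[
 \nabla^{flat}_{\PP^1\times S[h],v^{(i)}_{l,j}}=d+(A+hX)\frac{dz}{p}+B\,dh
\]
on the trivial bundle, relative to $S$, with the following properties.
\begin{itemize}
\item[(B1)] $X$ is a polynomial in $z$ of degree at most $m-2$, and $X\equiv z^jN^l-[A,R]\pmod p$ for a matrix $R$ holomorphic near $p=0$.
\item[(B2)] $B$ is holomorphic on $(\PP^1\times S)\setminus\Gamma$ and satisfies \eqref{eq:ode}.
\item[(B3)] Over $S_m$, the matrix $B$ is meromorphic at $z=0$ and has the same polar part as $f_0N^l$.
\end{itemize}
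A \emph{system of blocks} consists of one block for every $(i,l,j)$.
\end{definition}

Condition (B1) says that $c_{l,j}$ moves with unit speed while the residue at $\infty$ stays fixed. Condition (B2) is integrability, and (B3) is the Jimbo--Miwa--Ueno condition. The next proposition is the core of the paper.

\begin{proposition}\label{prop:block}
After shrinking $S$, a block exists for every $(l,j)$.
\end{proposition}

\begin{proof}
At $x$, the eigenvalues $\nu(\mu_k)|_{z=0}$ of $A|_{z=0}$ are distinct. Choose $\rho>0$ and shrink $S$ so that $|\epsilon|<\rho/2$ and
\[
 A=P\Diag(a_k)P^{-1}\quad\text{on }\Delta_\rho\times S,
\]
where $P$ is holomorphic and invertible and the differences $a_k-a_{k'}$ ($k\neq k'$) vanish nowhere. Since $N$ commutes with $A$ modulo $p$, the matrix $P^{-1}NP$ is diagonal. Its entries are roots of $\prod_k(T-\mu_k)$, and hence are constant on the connected divisor $p=0$. So we may order the columns of $P$ to have $P^{-1}NP=\Diag(\mu_k)$. Put
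\[
 F=P\Diag(\mu_k^l)P^{-1}.
\]
The matrix $P^{-1}F'P=[P^{-1}P',\Diag(\mu_k^l)]$ has zero diagonal. Dividing its $(k,k')$ entry by $a_k-a_{k'}$ for $k\neq k'$, and conjugating back by $P$, we get a holomorphic matrix $K$ on $\Delta_\rho\times S$. Thus
\begin{equation}\label{eq:FK}
 [A,F]=0,\qquad F'=[A,K],\qquad F\equiv N^l\pmod p .
\end{equation}

Since $j\le m-2$, the primitive
\[
 f=\int_\infty^z\frac{z^j\,dz}{p}=\sum_{q\ge0}\frac{\epsilon^{qm}\,z^{j+1-m-qm}}{j+1-m-qm}
\]
is single valued for $|z|>|\epsilon|$. On the annulus $\rho/2<|z|<\rho$ put
\[
 V=fF,\qquad W=fF-pfK .
\]
By \eqref{eq:FK} and $pf'=z^j$, we have
\[
 pV'+[A,W]=z^jF+pfF'-pf[A,K]=z^jF .
\]
Write $V=V_-+V_+$ and $W=W_-+W_+$, where the subscripts denote the negative and the nonnegative parts of the Laurent series in $z$. Then
\begin{equation}\label{eq:key}
 X:=pV_-'+[A,W_-]=z^jF-pV_+'-[A,W_+].
\end{equation}
The middle expression is holomorphic for $|z|>\rho/2$. It is $O(z^{m-2})$ at $\infty$, because $V_-'=O(z^{-2})$, $W_-=O(z^{-1})$ and $\deg A\le m-1$. The last expression is holomorphic for $|z|<\rho$. By Liouville's theorem, $X$ is a polynomial of degree at most $m-2$. Reducing the last expression modulo $p$ gives (B1) with $R=W_+$.

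Let $B$ be the solution given by Lemma \ref{lem:ode}, so that (B2) holds. Over $S_m$ we have $f=f_0$ and $p=z^m$. There $pfK$ is holomorphic at $z=0$, and so $W_-=V_-$. Now \eqref{eq:key} says that $V_-$ solves \eqref{eq:ode} over $S_m$. By uniqueness, $B=V_-=(f_0F)_-$ over $S_m$, which is (B3).
\end{proof}

Changing $P$ by a diagonal factor does not change $F$ or $K$. So these blocks involve no choice once the frame $\theta$ is fixed.

\begin{remark}\label{rem:compare}
We check that Definition \ref{def:block} gives the blocks of \cite[Definitions 4.8, 4.10 and 5.8]{Inaba}. There too the blocks are constructed for $j\le m-2$, the coefficients $c_{l,m-1}$ being constant.

In that paper $\Xi_{l,j}$ is the polynomial of degree less than $m$ representing $z^jN^l$, and the adjusting data are the coefficients of a polynomial $R$ of degree less than $m$. The matrix $\tilde\Xi_{l,j}$ is the remainder of $\Xi_{l,j}-[A,R]$ modulo $p$, and it must have no term in $z^{m-1}$. This is (B1), with $X=\tilde\Xi_{l,j}$ and with our $R$ replaced by its remainder modulo $p$.

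The normalization over $S_m$ is phrased as follows. Take a gauge transformation $G$ after which $A$ is congruent to $\Diag(\nu(\mu_k))$ modulo $z^{2m}$, and put $B_0=f_0\,G\Diag(\mu_k^l)G^{-1}$. One requires that $R_0=B_0-B$ be holomorphic at $z=0$, and that $R\equiv R_0\pmod{z^m}$. The first requirement is (B3). The second can always be met without changing $X$ or $B$. Indeed, computing in the frame $G$ gives $z^mB_0'+[A,B_0]\equiv z^jN^l$, so (B2) gives $X\equiv z^jN^l-[A,R_0]\pmod{z^m}$. Hence $R_0-R$ commutes with $A$ modulo $z^m$, that is, it is diagonal. Lift its diagonal entries from $S_m$ to $S$ and add the resulting diagonal endomorphism to $R$. This does not affect $[A,R]$ modulo $p$.
\end{remark}

\section{The unfolded generalized isomonodromic deformation}\label{sec:global}

\subsection{Integrable extensions away from the poles}

Let $Y$ be an open subset of $S$ or of $S_0=S\cap\{\epsilon=0\}$. We treat several directions at once, which will give the linearity of $\Psi$. For sections $v=(v_1,\dots,v_\tau)$ of $\pi^*T_{\cT/\Delta}$ over $Y$, put
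\[
 Y[v]=Y\times\Spec\CC[h_1,\dots,h_\tau]/(h_1,\dots,h_\tau)^2 .
\]
Define $I_v\colon Y[v]\to\cT$ by $I_v^*g=\pi^*g+\sum_sh_sv_s(g)$, and let $\cC_v$ be the pullback of $\cC$ by $I_v$. Since $v_s(\epsilon)=0$, the open set $U_i$ pulls back to $\Delta_{\rho_0}\times Y[v]$ with the same polynomial $p^{(i)}$. The exponents pull back to
\begin{equation}\label{eq:nu}
 I_v^*\nu(T)=\nu(T)+\sum_{l=0}^{r-1}\sum_{j=0}^{m-2}\delta_{l,j}\,z^jT^l,
 \qquad\delta_{l,j}=\sum_sh_s\,v_s(c_{l,j}).
\end{equation}

A \emph{lift} with respect to $v$ is a family of $(\bnu,\bmu)$-connections on $\cC_v$ over $Y[v]$, together with an identification of its restriction to $h=0$ with the universal family. Isomorphisms of lifts, and of the extensions below, are required to be the identity at $h=0$.

Integrable connections on $\cC_v$ are taken relative to $Y$, so that they differentiate also in the $h_s$. Differential forms are taken modulo $h_s\,dh_{s'}$ and $dh_s\wedge dh_{s'}$, which vanish anyway if $\tau=1$.

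\begin{lemma}\label{lem:rigid}
Over any open set disjoint from $\cD$, the pair $(\tilde E,\tilde\nabla)$ extends to a bundle with an integrable connection on $\cC_v$. Between two such extensions there is exactly one isomorphism.
\end{lemma}

\begin{proof}
Work in a relative coordinate $z$ and a local frame in which $\tilde\nabla=d+\omega\,dz$. In a lifted frame, an extension has a matrix
\[
 \Big(\omega+\sum_sh_s\xi_s\Big)dz+\sum_s\beta_s\,dh_s ,
\]
with $\omega,\xi_s,\beta_s$ independent of $h$. It is integrable exactly when
\begin{equation}\label{eq:flat}
 \xi_s=\beta_s'+[\omega,\beta_s]\quad\text{for all }s .
\end{equation}
For instance we may take $\xi_s=\beta_s=0$. The change of frame $1+\sum_sh_sQ_s$ adds $Q_s$ to $\beta_s$ and $Q_s'+[\omega,Q_s]$ to $\xi_s$. So two integrable extensions are related by exactly one such change, with $Q_s$ the difference of their $\beta_s$. By this uniqueness the local extensions and the local isomorphisms glue.
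\end{proof}

\subsection{The irregular singular fiber}\label{sub:irregular}

Let $Y\subset S_0$ and $\tau=1$. A lift is \emph{isomonodromic} if its connection is induced by an integrable connection $\cE\to\cE\otimes\Omega^1_{\cC_v/Y}(\cD)$. By definition, $\Psi_0(v)$ is the vector field classifying the isomonodromic lift (\cite[\S6]{IS}, \cite[Definition 5.3]{Inaba}). That definition is algebraic, so we need uniqueness among holomorphic lifts.

\begin{lemma}\label{lem:unique}
Any two isomonodromic lifts with respect to $v$ are isomorphic.
\end{lemma}

\begin{proof}
Lemma \ref{lem:rigid} gives an isomorphism away from $\cD$, and we show that it extends. Near a point of $\cD^{(i)}$, choose a frame of $\tilde E$ in which $N=\Diag(\mu_k)$, and lift it to frames of the two lifts with the same property. Then $\tilde\nabla=d+(z^{-m}\Lambda+H)\,dz$, with $\Lambda=\Diag(\nu(\mu_k))$ and $H$ holomorphic. By \eqref{eq:nu}, the $dz$-components of the two lifts have the same polar part. The isomorphism is $1+hQ$, where $Q$ is the difference of the $dh$-components. So $Q$ is meromorphic, and by \eqref{eq:flat}
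\[
 Q'+z^{-m}[\Lambda,Q]+[H,Q]\quad\text{is holomorphic.}
\]
Suppose that the lowest term of $Q$ is $Q_{-q}z^{-q}$ with $q\ge1$. The diagonal entries of the coefficient of $z^{-q-1}$ show that $Q_{-q}$ has zero diagonal. The coefficient of $z^{-q-m}$ gives $[\Lambda(0),Q_{-q}]=0$ if $m\ge2$, and $[\Lambda(0),Q_{-q}]=qQ_{-q}$ if $m=1$. In the first case $\Lambda(0)$ has distinct entries. In the second its entries are the $\lambda_k$, whose differences are not integers. In both cases $Q_{-q}=0$, a contradiction. So $Q$ is holomorphic.
\end{proof}

\subsection{Gluing of the blocks and the proof of Theorem \ref{thm:main}}

Fix frames $\theta^{(i)}$ as in Proposition \ref{prop:birkhoff} and any system of blocks, given by matrices $X_{l,j}$, $R_{l,j}$, $B_{l,j}$ for each $i$. We now write $\Gamma$ for the union of the sets $\Gamma\subset U_i$ over all $i$. For $\tau=1$ the following is the notion of \cite[Definition 5.10]{Inaba}.

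\begin{definition}\label{def:global}
A \emph{horizontal lift} with respect to $v$ and the blocks is a lift whose connection is induced, outside $\Gamma$, by an integrable connection $\nabla^v$ of the following form. On each $U_i$ there is a frame lifting $\theta^{(i)}$ in which $\nabla^v$ has the matrix
\begin{equation}\label{eq:local}
 \Big(A+\sum_{l,j}\delta_{l,j}X_{l,j}\Big)\frac{dz}{p}+\sum_{l,j}B_{l,j}\,d\delta_{l,j}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:glue}
A horizontal lift exists and is unique up to isomorphism.
\end{proposition}

\begin{proof}
On $U_i$ take the trivial bundle with the matrix \eqref{eq:local}. By (B2) it satisfies \eqref{eq:flat} on $U_i\setminus\Gamma$. Lemma \ref{lem:rigid} gives an integrable extension on the complement of $\Gamma$ in $\cC_v$, and a unique isomorphism between the two on $U_i\setminus\Gamma$. Gluing yields a bundle on $\cC_v$ with a relative connection having poles along $\cD$. Put
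\[
 \cN=gNg^{-1},\qquad g=1+\sum_{l,j}\delta_{l,j}R_{l,j}.
\]
By \eqref{eq:nu} and (B1), we have modulo $p$
\[
 (I_v^*\nu)(\cN)=A+\sum_{l,j}\delta_{l,j}\big(z^jN^l-[A,R_{l,j}]\big)=A+\sum_{l,j}\delta_{l,j}X_{l,j}.
\]
So we have a family of $(\bnu,\bmu)$-connections, and it is a horizontal lift.

Two horizontal lifts are isomorphic on each $U_i$ through the given frames, and outside $\Gamma$ by Lemma \ref{lem:rigid}. These isomorphisms agree on $U_i\setminus\Gamma$ by the uniqueness in that lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M^\circ=S$ so small that Propositions \ref{prop:birkhoff} and \ref{prop:block} hold for all $i$ and that $\cT^\circ=\pi(S)$ has coordinates $(\epsilon,t_1,\dots,t_\tau)$. Then (1) holds.

Apply Proposition \ref{prop:glue} to $\partial=(\partial/\partial t_1,\dots,\partial/\partial t_\tau)$. The horizontal lift has the same closed fibers as the universal family, so it is stable. It is classified by a morphism $\phi\colon S[\partial]\to M$ which extends the inclusion of $S$ and satisfies $\pi\circ\phi=I_\partial$. Write
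\[
 \phi^*g=g+\sum_sh_s\,\eta_s(g).
\]
The $\eta_s$ are holomorphic vector fields on $S$ with $d\pi(\eta_s)=\partial/\partial t_s$. In particular $\eta_s(\epsilon)=0$. Define the homomorphism $\Psi$ by $\Psi(\partial/\partial t_s)=\eta_s$. Then $d\pi\circ\Psi=\mathrm{id}$.

Let $v=\sum_sg_s\,\partial/\partial t_s$ be any local section, with $g_s\in\cO_S$. The substitution $h_s=g_sh$ is a morphism over $S$. It carries $I_\partial$ to $I_v$, preserves integrability, and carries the matrix \eqref{eq:local} for $\partial$ to the one for $v$. So it pulls the horizontal lift for $\partial$ back to the horizontal lift for $v$, which is therefore classified by $\sum_sg_s\eta_s=\Psi(v)$. This proves (2), and it shows that $\Psi$ does not depend on the coordinates.

Finally, restrict the horizontal lift for $v$ to $S_0$. There $\Gamma$ is the support of $\cD$, and by (B3) each $B_{l,j}$ has a pole of order at most $m-1$ along it. So the restriction is an isomonodromic lift. By Lemma \ref{lem:unique} it is isomorphic to the lift defining $\Psi_0(v)$. Hence $\Psi(v)|_{S_0}=\Psi_0(v)$, which proves (3).
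\end{proof}

\begin{example}
Let $m=2$, as in the confluence of the hypergeometric equation. Then $A=A_0+A_1z$, $j=0$ and
\[
 f=-\frac12\int_{-1}^1\frac{dt}{z-t\epsilon}.
\]
For a matrix $G$ holomorphic on $\Delta_\rho\times S$, put $\langle G\rangle=\frac12\int_{-1}^1G(t\epsilon)\,dt$. The coefficient of $z^{-1}$ in $fG$ is $-\langle G\rangle$. Letting $z\to\infty$ in \eqref{eq:key}, we obtain
\[
 X=\langle F\rangle-\big[A_1,\langle F-(z^2-\epsilon^2)K\rangle\big].
\]
At $\epsilon=0$ this gives $X=F(0)-[A_1,F(0)]$ and $B=-F(0)/z$, which are the formulas of Jimbo, Miwa and Ueno for a double pole.
\end{example}

\end{document}
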